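# A coefficient formula for the Seshadri stratification of a Schubert variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirivì, Fang and Littelmann proved that the Seshadri stratification of a Schubert variety is balanced and normal, that its fan of monoids is the LS-path model, and that Littelmann's standard monomial theory is adapted to it. We give a short proof, valid for symmetrizable Kac-Moody groups in every characteristic. It rests on a formula which reads the quasi-valuation of a function off its Taylor coefficients along products of root subgroups.

## 1. Introduction

Standard monomial theory, initiated by Lakshmibai, Musili and Seshadri, describes the homogeneous coordinate ring of a Schubert variety $X(\tau)$ by a basis of products of linear functions. Littelmann showed that these functions can be indexed by Lakshmibai-Seshadri paths (LS-paths) [L2], and he constructed them with the quantum Frobenius splitting [L1].

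The Seshadri stratifications of Chirivì, Fang and Littelmann [CFL] give the paths a geometric meaning. Along a maximal chain of Schubert subvarieties, a function has a sequence of normalized vanishing orders. Taking the least of these sequences defines a quasi-valuation $\mathcal V$, which depends on a total order $\le_t$ refining the Bruhat order. Its image $\Gamma$ is called the fan of monoids. Our aim is a simple proof of the main result of [CFL1], Theorems A and B there.

**Theorem A.** *Let $X(\tau)\hookrightarrow\mathbb P(V(\lambda)_\tau)$ be a Schubert variety for a symmetrizable Kac-Moody group over an algebraically closed field.*

1. *The Seshadri stratification by Schubert subvarieties is balanced and normal.*
2. *For every $\le_t$, the fan of monoids $\Gamma$ is the LS-fan $\mathrm{LS}^+_\lambda$.*
3. *Every path vector $p_{\underline a}$ satisfies $\mathcal V(p_{\underline a})=\underline a$ for every $\le_t$. The standard monomials in any system of path vectors form a standard monomial theory for the stratification, and the theory of [L1] is of this kind.*

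Three approaches are in the literature. The proof in [CFL1] uses the quantum Frobenius splitting to multiply and factor path vectors. The proof in [CFL2] starts from the basis of [L1] and its straightening relations. The geometric proof in [CFL3] is the closest to ours. It obtains one inclusion between $\Gamma$ and $\mathrm{LS}^+_\lambda$ from the general theory of [CFL], and equality from the character formula for Demazure modules. A separate nested induction then produces functions adapted to all total orders. For the comparison with [L1] one still needs one of the first two approaches.

We deduce all three statements from one formula. A recipe from [L1] attaches to $\underline a\in\mathrm{LS}^+_\lambda$ of degree $m$ simple roots $\alpha_1,\dots,\alpha_p$ and exponents $n_1,\dots,n_p$. Let $\delta_{\underline a}(g)$ be the coefficient of $t_0^mt_1^{n_1}\cdots t_p^{n_p}$ in $g\big(t_0\,u_{-\alpha_1}(t_1)\cdots u_{-\alpha_p}(t_p)v_\lambda\big)$.

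**Theorem B.** *For $g\ne0$, the value $\mathcal V(g)$ is the $\le_t$-least $\underline a\in\mathrm{LS}_\lambda^+$ such that $\delta_{\underline a}(g)\neq0$.*

The forms $\delta_{\underline a}$ are linear and do not depend on $\le_t$, so Theorem A becomes linear algebra. The formula holds on the normalization as well, which gives a known result at no extra cost.

**Theorem C.** *The embedded variety $X(\tau)$ is projectively normal.*

Apart from basic facts on the Bruhat decomposition and integral extensions, we use one theorem: the path character formula for the irreducible complex module of highest weight $\lambda$. From [CFL] we take only definitions. We do not use Demazure's character formula, the normality of Schubert varieties, or any relation between path vectors. Quantum groups occur only in the Appendix, because the vectors of [L1] are defined through them.

Several ingredients are borrowed. The plan of proving one inclusion and then counting, and the use of arbitrary linearizations, come from [CFL3]. The chart in Lemma 2.1 is the one used in [CFL1]. Proposition 3.3 includes a direct proof of the positivity and support properties established in general in [CFL], whose construction was influenced by Knutson's use of Rees valuations [Kn]. The recipe of [L1] was inspired by Raghavan and Sankaran [RS], and Kaveh [Ka] used the coordinates $t_i$ to describe string parametrizations. Theorem B can be deduced afterwards from the results of [CFL1]. What appears to be new is its direct proof, through Proposition 4.1, and its use as the starting point.

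Section 2 contains two geometric lemmas. In Section 3 we describe $\mathcal V$ by a division procedure, and in Section 4 we compute the outcome of this procedure and obtain Theorem B. Theorems A and C are proved in Section 5. The Appendix checks that the vectors of [L1] are path vectors.

## 2. Schubert varieties and their normalizations

### 2.1. Notation

Let $\mathbb K$ be an algebraically closed field. Let $G\supseteq B\supseteq T$ be a symmetrizable Kac-Moody group with its Borel subgroup and maximal torus, and let $W$ be the Weyl group. Fix a dominant weight $\lambda$ with stabilizer $W_Q$. The Weyl module $V(\lambda)=V_{\mathbb Z}(\lambda)\otimes\mathbb K$ has the same finite weight multiplicities as the irreducible complex module.

For $\sigma\in W/W_Q$ let $v_\sigma$ be the extremal vector of weight $\sigma(\lambda)$, with $v_{\mathrm{id}}=v_\lambda$, and let $f_\sigma$ be the dual weight vector. The Schubert variety $X(\sigma)$ is the closure of $B[v_\sigma]$. Its affine cone $\hat X(\sigma)$ spans the Demazure module $V(\lambda)_\sigma$, and $V(\lambda)$ is the union of these modules.

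We write $U_\gamma=\{u_\gamma(t)\}$ for the root subgroup of a real root $\gamma$. For a simple root $\alpha$, the element $u_{-\alpha}(t)$ acts as $\sum_kt^kF_\alpha^{(k)}$, where the $F_\alpha^{(k)}$ are the divided powers of the Chevalley generator. The following facts are standard, see [Ku, Ma].

**(B1)** $X(\sigma)$ is the disjoint union of the cells $B[v_\kappa]$, $\kappa\le\sigma$. Let $U_\kappa$ be the product of the groups $U_\gamma$ for the $\ell(\kappa)$ positive real roots with $\langle\kappa(\lambda),\gamma^\vee\rangle<0$. It is a group, and the orbit map $U_\kappa\to B[v_\kappa]$ is an isomorphism.

**(B2)** Every weight of $V(\lambda)_\sigma$ is $\sigma(\lambda)$ plus a sum of positive roots. So on $\hat X(\sigma)$ the function $f_\sigma$ is invariant under the positive root subgroups, and its zero set is the union of the $\hat X(\kappa)$ with $\kappa$ covered by $\sigma$. For $\sigma=\mathrm{id}$ the zero set is the origin.

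**(B3)** Let $s=s_\alpha$ be a simple reflection and put $n(\sigma)=-\langle\sigma(\lambda),\alpha^\vee\rangle$. Then $s\sigma\le\sigma$ if and only if $n(\sigma)\ge0$. In this case $\hat X(\sigma)$ is stable under $U_{-\alpha}$, and $v_\sigma=F_\alpha^{(n(\sigma))}v_{s\sigma}$. The map $\sigma\mapsto\min(\sigma,s\sigma)$ preserves the Bruhat order.

Put $Y_{\sigma,\kappa}=\{x\in\hat X(\sigma)\mid f_\kappa(x)=1\}$, so that the open set $f_\kappa\ne0$ in $\hat X(\sigma)$ is $\mathbb K^*\times Y_{\sigma,\kappa}$. Choose a one-parameter subgroup of $T$ for which $\kappa(\lambda)$ has strictly smaller degree than all other weights of $V(\lambda)$. Combined with scalars, it contracts $Y_{\sigma,\kappa}$ to $v_\kappa$. Hence $Y_{\sigma,\kappa}$ is empty unless $\kappa\le\sigma$, and in that case its coordinate ring is an $\mathbb N$-graded domain with degree zero part $\mathbb K$.

### 2.2. Codimension one

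**Lemma 2.1.** *Let $\sigma=s_\beta\kappa$ cover $\kappa$, with $\beta$ a positive real root, and put $b_{\sigma,\kappa}=\langle\kappa(\lambda),\beta^\vee\rangle$. The local ring of $\hat X(\sigma)$ along $\hat X(\kappa)$ is a discrete valuation ring, and it has a uniformizer $z$ such that $f_\sigma=z^{b_{\sigma,\kappa}}f_\kappa$.*

*Proof.* Consider $\iota(u,z)=u\,u_{-\beta}(z)v_\kappa$ on $U_\kappa\times\mathbb A^1$. For $z\neq0$ we have $u_{-\beta}(z)[v_\kappa]\in U_\beta[v_\sigma]$, so $\iota$ takes values in $\hat X(\sigma)$. Every root $\gamma$ involved satisfies $\langle\kappa(\lambda),\gamma^\vee\rangle<0$ and therefore has positive degree. Thus $\iota$ maps to $Y_{\sigma,\kappa}$, and $\iota^*$ is a homomorphism of positively graded rings.

At the origin, the differential of $\iota$ sends the coordinate directions to vectors of distinct weights $\kappa(\lambda)+\gamma$. These vectors are nonzero by (B1); for $\gamma=-\beta$, apply $s_\beta$ and use (B1) for $\sigma$. By the graded Nakayama lemma $\iota^*$ is surjective. Both varieties have dimension $\ell(\sigma)$, so $\iota$ is an isomorphism.

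The divisor $\hat X(\kappa)$ is given by $z=0$. By (B2), $f_\sigma(\iota(u,z))=f_\sigma(u_{-\beta}(z)v_\kappa)$, which is a nonzero multiple of $z^{b_{\sigma,\kappa}}$. Rescale $z$ and regard it as a function of degree zero on the cone. ∎

We denote this valuation by $\nu_{\sigma,\kappa}$. The number $b_{\sigma,\kappa}=\nu_{\sigma,\kappa}(f_\sigma)$ is the *bond*. We have now seen that the $X(\sigma)$ are smooth in codimension one, that $f_\kappa$ vanishes on $X(\sigma)$ unless $\kappa\le\sigma$, and that $f_\sigma$ cuts out the Schubert divisors of $X(\sigma)$. These are the axioms of a *Seshadri stratification*.

### 2.3. Functions on the normalization

Let $S_\sigma$ be the normalization of $\mathbb K[\hat X(\sigma)]$. The next lemma replaces the normality of Schubert varieties.

**Lemma 2.2.** *The map $\operatorname{Spec}S_\sigma\to\hat X(\sigma)$ is bijective on $\mathbb K$-points, so the elements of $S_\sigma$ are functions on $\hat X(\sigma)$. For $\kappa\le\sigma$, restriction of functions is a homomorphism $S_\sigma\to S_\kappa$, $h\mapsto h|_\kappa$.*

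*Proof.* If an affine domain is $\mathbb N$-graded with degree zero part $\mathbb K$, then so is its normalization. The fibre over the vertex is finite and $\mathbb K^*$-stable, so it consists of the unique fixed point. Applying this to $\hat X(\sigma)$ and to $Y_{\sigma,\kappa}$, we see that the origin and each $v_\kappa$ have exactly one preimage.

The group $\mathbb K^*\times U_\kappa$ acts on $\operatorname{Spec}S_\sigma$, and it maps isomorphically onto its orbit through $v_\kappa$, which is open in $\hat X(\kappa)$. Over this orbit the normalization is therefore bijective and has a section. These orbits and the origin cover $\hat X(\sigma)$, which proves the first claim.

The section extends $\mathbb K[\hat X(\sigma)]\to\mathbb K[\hat X(\kappa)]$ to a homomorphism $S_\sigma\to\mathbb K(\hat X(\kappa))$. Its image is integral over $\mathbb K[\hat X(\kappa)]$, so it lies in $S_\kappa$. By bijectivity this homomorphism is the restriction of functions. ∎

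Suppose $s\sigma\le\sigma$ for $s=s_\alpha$. The action of $U_{-\alpha}$ on $\hat X(\sigma)$ lifts to the normalization. So we have a ring homomorphism

$$\theta:S_\sigma\to S_{s\sigma}[t],\qquad\theta(h)(x)=h(u_{-\alpha}(t)x)\quad\text{for }x\in\hat X(s\sigma).$$

It commutes with restrictions, and

$$\theta(h)|_{t=0}=h|_{s\sigma},\qquad\theta(f_\sigma)=t^{n(\sigma)}f_{s\sigma}.\tag{1}$$

For the second equality, note that the coefficient $f_\sigma\circ F_\alpha^{(k)}$ of $t^k$ is supported on the weight $\sigma(\lambda)+k\alpha$. For $k<n(\sigma)$ this is not a weight of $V(\lambda)_{s\sigma}$, by (B2). For $k>n(\sigma)$ it is not a weight of $V(\lambda)$. For $k=n(\sigma)$ the coefficient is $f_{s\sigma}$, by (B3).

## 3. Maximal chains, the quasi-valuation and the LS-lattice

### 3.1. The quasi-valuation

Fix $\tau$ and put $A_\tau=\{\sigma\in W/W_Q\mid\sigma\le\tau\}$. Let $(e_\sigma)$ be the standard basis of $\mathbb Q^{A_\tau}$. Throughout, $N$ is a positive integer divisible enough to make all exponents of functions integers. Replacing $N$ by a multiple only raises the functions below to a power.

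Let $\mathfrak C:\tau=\tau_r>\dots>\tau_0=\mathrm{id}$ be a maximal chain. Write $\nu_j$ and $b_j$ for the valuation and the bond of $\tau_j>\tau_{j-1}$. We let $\hat X(\tau_{-1})$ be the origin, $\nu_0$ the vanishing order there, and $b_0=1$. For $g\in S_\tau\setminus\{0\}$ consider the recursion

$$g_r=g^N,\qquad g_{j-1}=\big(g_j/f_{\tau_j}^{Na_j}\big)\big|_{\hat X(\tau_{j-1})}.\tag{2}$$

The restriction is defined and nonzero for exactly one value of $a_j$, namely $a_j=\nu_j(g_j)/(Nb_j)$. With these values one sets $\mathcal V_{\mathfrak C}(g)=\sum_ja_je_{\tau_j}$. Clearly $\mathcal V_{\mathfrak C}(gh)=\mathcal V_{\mathfrak C}(g)+\mathcal V_{\mathfrak C}(h)$.

Let $\le_t$ be any total order on $A_\tau$ refining the Bruhat order. Two elements of $\mathbb Q^{A_\tau}$ are compared at the $\le_t$-largest coordinate in which they differ. Following [CFL], put

$$\mathcal V(g)=\min_{\mathfrak C}\mathcal V_{\mathfrak C}(g),\qquad\Gamma=\mathcal V\big(\mathbb K[\hat X(\tau)]\setminus\{0\}\big),\qquad\Gamma_{\mathfrak C}=\Gamma\cap\mathbb Q^{\mathfrak C}.$$

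The stratification is *normal* if every $\Gamma_{\mathfrak C}$ is a saturated monoid. It is *balanced* if $\Gamma$ does not depend on $\le_t$ and each $\underline a\in\Gamma$ is the value of a single function for all $\le_t$.

### 3.2. The LS-lattice

Let $\mathcal P$ be the set of all $\underline a\in\mathbb Q_{\ge0}^{A_\tau}$ whose support is a chain. The *degree* of $\underline a$ is the sum $m$ of its coordinates, and its *weight* is $\sum_\sigma a_\sigma\sigma(\lambda)$. We also view $\underline a$ as the weakly decreasing step function $(0,m]\to A_\tau$ which takes the value $\sigma$ on an interval of length $a_\sigma$.

For a maximal chain $\mathfrak C$, the *LS-lattice* is

$$\mathrm{LS}_{\mathfrak C}=\Big\{\sum_ja_je_{\tau_j}\ \Big|\ b_j(a_r+\dots+a_j)\in\mathbb Z\text{ for }j=0,\dots,r\Big\}.$$

Put $\mathrm{LS}^+_{\mathfrak C}=\mathrm{LS}_{\mathfrak C}\cap\mathbb Q^{\mathfrak C}_{\ge0}$ and $\mathrm{LS}^+_\lambda=\bigcup_{\mathfrak C}\mathrm{LS}^+_{\mathfrak C}$. Let $\mathrm{LS}^+_\lambda(m)$ be the finite subset of elements of degree $m$.

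**Lemma 3.1.** *For $g\in S_\tau\setminus\{0\}$ one has $\mathcal V_{\mathfrak C}(g)\in\mathrm{LS}_{\mathfrak C}$.*

*Proof.* Put $d_j=a_r+\dots+a_j$ and $d_{r+1}=0$. We show by descending induction that $g_j=\varphi^Nf_{\tau_j}^{-Nd_{j+1}}$ for some rational function $\varphi$ on $\hat X(\tau_j)$. This holds for $j=r$. Assume it for $j$ and put $k=\nu_j(\varphi)$. Applying $\nu_j$ gives $b_jd_j=k$, which is an integer. If $j>0$, Lemma 2.1 gives

$$g_j/f_{\tau_j}^{Na_j}=\varphi^Nf_{\tau_j}^{-Nd_j}=(\varphi z^{-k})^Nf_{\tau_{j-1}}^{-Nd_j}.$$

Since $\varphi z^{-k}$ is a unit along $\hat X(\tau_{j-1})$, restriction proves the claim for $j-1$. ∎

### 3.3. Dividing a function by a path

**Definition 3.2.** Let $\underline a=a_1e_{\sigma_1}+\dots+a_ke_{\sigma_k}\in\mathcal P$ with $\sigma_1\ge\dots\ge\sigma_k$ and $a_i\ge0$. Let $g\in S_\sigma$ for some $\sigma\ge\sigma_1$. We say that $\underline a$ *divides* $g$ if the *quotients*

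$$h_0=g^N,\qquad h_i=h_{i-1}|_{\sigma_i}\big/f_{\sigma_i}^{Na_i}$$

satisfy $h_i\in S_{\sigma_i}$ successively for $i=1,\dots,k$. The *residue* is then $\operatorname{res}_{\underline a}(g)=h_k(0)\in\mathbb K$.

The quotients are allowed to be zero. Inserting terms with $a_i=0$, or merging terms with equal $\sigma_i$, changes neither divisibility nor the residue.

**Proposition 3.3.** *Let $g\in S_\tau\setminus\{0\}$.*

1. *$\mathcal V(g)\in\mathcal P$, and $\mathcal V(g)=\mathcal V_{\mathfrak C}(g)$ for every maximal chain $\mathfrak C$ containing its support.*
2. *Every $\underline a\in\mathcal P$ with $\underline a\le_t\mathcal V(g)$ divides $g$. For such $\underline a$, one has $\operatorname{res}_{\underline a}(g)\neq0$ if and only if $\underline a=\mathcal V(g)$.*

*Proof.* Let $\mathfrak C$ be a maximal chain and let $\underline a=\sum a_je_{\tau_j}\le_t\mathcal V(g)$, for the moment with coefficients of any sign. Run (2) with these $a_j$. We claim that $g_j/f_{\tau_j}^{Na_j}\in S_{\tau_j}$ for all $j$.

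Assume this for the indices greater than $j$, so that $g_j\in S_{\tau_j}$ by Lemma 2.2. We may suppose $g_j\ne0$. Let $\kappa$ be covered by $\tau_j$, and let $\mathfrak C'$ be a maximal chain beginning with $\tau_r,\dots,\tau_j,\kappa$. (For $j=0$ take $\kappa=\tau_{-1}$ and $\mathfrak C'=\mathfrak C$.) Since $g_j\neq0$, the vectors $\underline a$ and $\mathcal V_{\mathfrak C'}(g)$ agree at $\tau_r,\dots,\tau_{j+1}$. All their other nonzero coordinates belong to elements $\le\tau_j$. So $\underline a\le_t\mathcal V_{\mathfrak C'}(g)$ implies

$$Na_j\,b_{\tau_j,\kappa}\le\nu_{\tau_j,\kappa}(g_j).$$

Thus $g_j/f_{\tau_j}^{Na_j}$ has no pole along any component of the zero set of $f_{\tau_j}$. As $S_{\tau_j}$ is normal, the claim follows.

By the definition of $\mathcal V_{\mathfrak C}$, the final constant $g_{-1}$ is nonzero if and only if $\underline a=\mathcal V_{\mathfrak C}(g)$. For $\underline a\in\mathcal P$ this constant is the residue, so the residue vanishes if $\underline a<_t\mathcal V(g)$.

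Now take $\underline a=\mathcal V(g)$ and a chain attaining the minimum. Then $g_{-1}\neq0$, and $a_j=\nu_j(g_j)/(Nb_j)\ge0$ because $g_j\in S_{\tau_j}$. So $\underline a\in\mathcal P$ and its residue is nonzero. The residue can be computed along any maximal chain $\mathfrak C$ containing the support, so $\underline a=\mathcal V_{\mathfrak C}(g)$ for all of them. ∎

## 4. Vectors and coefficients attached to a path

### 4.1. The recipe

We apply the procedure of [L1] to all of $\mathcal P$, so that no integrality has to be checked. Let $\underline a\in\mathcal P$ have degree $m$, and suppose $\underline a\ne me_{\mathrm{id}}$. Write $\underline a=\sum_{i=1}^ka_ie_{\sigma_i}$ with $\sigma_1>\dots>\sigma_k$ and $a_i>0$, and choose a reduced decomposition $\sigma_1=s_{\alpha_1}\cdots s_{\alpha_p}$.

Put $\alpha=\alpha_1$ and $s=s_\alpha$. Let $j$ be maximal such that $s\sigma_i\le\sigma_i$ for all $i\le j$. Set $\sigma_i'=s\sigma_i$ for $i\le j$ and $\sigma_i'=\sigma_i$ for $i>j$, and define

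$$\underline a'=\sum_{i=1}^ka_ie_{\sigma_i'},\qquad n_1=\sum_{i=1}^ja_i\,n(\sigma_i).\tag{3}$$

Since $\sigma_i'=\min(\sigma_i,s\sigma_i)$ for $i\le j+1$, we have $\sigma_1'\ge\dots\ge\sigma_k'$ by (B3). Repeat the step with $\underline a'$ and $\sigma_1'=s_{\alpha_2}\cdots s_{\alpha_p}$. After $p$ steps we reach $me_{\mathrm{id}}$ and have rational numbers $n_1,\dots,n_p\ge0$. For $\underline a=me_{\mathrm{id}}$ we take $\sigma_1=\mathrm{id}$ and $p=0$.

For $g\in S_\sigma$ with $\sigma\ge\sigma_1$, the expression $g\big(t_0\,u_{-\alpha_1}(t_1)\cdots u_{-\alpha_p}(t_p)v_\lambda\big)$ is a polynomial, as one sees by applying $\theta$ repeatedly. Let $\delta_{\underline a}(g)$ be its coefficient of $t_0^mt_1^{n_1}\cdots t_p^{n_p}$. A coefficient with a non-integral exponent is zero by convention. For $m=1$ put

$$v_{\underline a}=F_{\alpha_1}^{(n_1)}\cdots F_{\alpha_p}^{(n_p)}v_\lambda\in V(\lambda)_{\sigma_1},$$

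with the same convention. Then $\delta_{\underline a}(g)=g(v_{\underline a})$ for linear $g$. The weights of $\underline a'$ and $\underline a$ differ by $n_1\alpha$, so $v_{\underline a}$ has the same weight as $\underline a$. Everything below holds for any choice of the reduced decompositions.

### 4.2. Residues are coefficients

**Proposition 4.1.** *If $\underline a\in\mathcal P$ divides $g$, then $\operatorname{res}_{\underline a}(g)=\delta_{\underline a}(g)^N$.*

The idea is that, by (1), the map $\theta$ turns division by $f_\sigma^{a}$ into division by $t^{a\,n(\sigma)}f_{s\sigma}^{a}$. After $j$ steps the powers of $t$ add up to $t^{n_1}$.

*Proof.* We use an elementary remark, which follows by comparing lowest terms.

$(*)$ If $P,H$ are polynomials in $t$ over a field and $P^N=t^{Nn}H$ with $n\in\mathbb Q_{\ge0}$, then $H(0)$ is the $N$-th power of the coefficient of $t^n$ in $P$.

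We may assume $g\in S_{\sigma_1}$, and we argue by induction on $\ell(\sigma_1)$. If $\underline a=me_{\mathrm{id}}$, the statement is $(*)$ for $P=g(tv_\lambda)$.

Otherwise keep the notation of (3), and let $g'\in S_{\sigma_1'}$ be the coefficient of $t^{n_1}$ in $\theta(g)$. By definition $\delta_{\underline a}(g)=\delta_{\underline a'}(g')$. So it suffices to show that $\underline a'$ divides $g'$ and that $\operatorname{res}_{\underline a'}(g')=\operatorname{res}_{\underline a}(g)$. Let $h_i$ be the quotients of $g$ by $\underline a$, and $h_i'$ those of $g'$ by $\underline a'$.

For $0\le i\le j$ put

$$H_i=t^{N(a_1n(\sigma_1)+\dots+a_in(\sigma_i))}\,\theta(h_i)\in S_{\sigma_i'}[t],$$

where $\sigma_0'=\sigma_1'$. Applying $\theta$ to $h_{i-1}|_{\sigma_i}=f_{\sigma_i}^{Na_i}h_i$ and using (1), we get

$$H_0=\theta(g)^N,\qquad H_i=H_{i-1}|_{\sigma_i'}\big/f_{\sigma_i'}^{Na_i}.\tag{4}$$

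Let $\Omega_i$ be an algebraic closure of the fraction field of $S_{\sigma_i'}$.

*Claim. For $0\le i\le j$ one has $h_i'\in S_{\sigma_i'}$, and there is $P_i\in\Omega_i[t]$ with $P_i^N=H_i$ whose coefficient $\gamma_i$ of $t^{n_1}$ satisfies $\gamma_i^N=h_i'$.*

Any $P_i$ with $P_i^N=H_i$ is integral over $S_{\sigma_i'}[t]$, so its coefficients are integral over $S_{\sigma_i'}$ [AM, Ch. 5, Ex. 9].

For $i=0$ take $P_0=\theta(g)$. Suppose the claim holds for $i-1$. A homomorphism into an algebraically closed field extends to any integral extension [AM, Ch. 5, Ex. 2]. So we can extend the restriction $S_{\sigma_{i-1}'}\to S_{\sigma_i'}\subseteq\Omega_i$ to the algebra generated by the coefficients of $P_{i-1}$. Apply this extension to $P_{i-1}$, divide by an $N$-th root of $f_{\sigma_i'}^{Na_i}$, and call the result $P_i$. Then $P_i^N=H_i$ by (4), and $\gamma_i^N=h_i'$ by the definition of $h_i'$. The rational function $h_i'$ is therefore integral over the normal ring $S_{\sigma_i'}$, so it belongs to it. This proves the claim.

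For $i=j$ we have $P_j^N=t^{Nn_1}\theta(h_j)$. By $(*)$ and (1),

$$h_j'=\gamma_j^N=\theta(h_j)|_{t=0}=h_j|_{\sigma_j'}.$$

The remaining terms of $\underline a$ and $\underline a'$ coincide, and they belong to elements $\le\sigma_j'$. Hence $h_i'=h_i$ for all $i>j$. So $\underline a'$ divides $g'$, and $h_k'(0)=h_k(0)$. ∎

**Example 4.2.** Take the adjoint representation of $\mathrm{SL}_3$ and $\underline a=\frac12e_{s_1s_2}+\frac12e_{s_2}$. Then $\underline a'=e_{s_2}$ and $v_{\underline a}=F_{\alpha_1}F_{\alpha_2}v_\lambda$. A linear function $g$ of weight zero has $\theta(g)=g(v_{\underline a})\,tf_{s_2}$, while $\theta(f_{s_1s_2})=t^2f_{s_2}$. For $N=2$ the quotients are $h_1=g(v_{\underline a})^2f_{s_2}$ and $h_2=g(v_{\underline a})^2$.

We now obtain Theorem B in its precise form.

**Theorem 4.3.** *Let $g\in S_\tau\setminus\{0\}$. Then $\mathcal V(g)\in\mathrm{LS}^+_{\mathfrak C}$ for every maximal chain $\mathfrak C$ containing its support, and*

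$$\mathcal V(g)=\min\nolimits_{\le_t}\{\underline a\in\mathrm{LS}^+_\lambda\mid\delta_{\underline a}(g)\ne0\}.$$

*Proof.* The first assertion follows from Proposition 3.3(1) and Lemma 3.1. By Propositions 3.3(2) and 4.1, $\delta_{\underline a}(g)$ vanishes for $\underline a<_t\mathcal V(g)$ and does not vanish for $\underline a=\mathcal V(g)$. ∎

In particular, if $g$ is homogeneous of degree $m$, then $\mathcal V(g)$ has degree $m$.

## 5. Standard monomial theory and projective normality

### 5.1. Path vectors

An *LS-path of shape $\lambda$* is a weakly decreasing step function $(0,1]\to W/W_Q$ with the following property: at each jump time $d$, the two adjacent values can be joined by covering relations whose bonds $b$ satisfy $bd\in\mathbb Z$. Concatenating these relations and completing them to a maximal chain, one sees that $\mathrm{LS}^+_\lambda(1)$ is the set of LS-paths with values in $A_\tau$. Here is the theorem we import.

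**Character formula** [L2]. *The multiplicity of a weight $\mu$ in the irreducible complex module of highest weight $\lambda$ equals the number of LS-paths of shape $\lambda$ and weight $\mu$.*

With it we recover a result of [L1].

**Proposition 5.1.** *The vectors $v_{\underline a}$, $\underline a\in\mathrm{LS}_\lambda^+(1)$, form a basis of $V(\lambda)_\tau$.*

*Proof.* By Theorem 4.3, no nonzero linear function on $V(\lambda)_\tau$ vanishes on all these vectors, so they span. This holds for every $\tau$, and $v_{\underline a}$ does not depend on $\tau$. Hence the weight space $V(\lambda)_\mu$ is spanned by the $v_{\underline a}$, where $\underline a$ runs over all LS-paths of weight $\mu$. The number of these paths is $\dim V(\lambda)_\mu$, so the vectors are linearly independent. ∎

For $\underline a,\underline c\in\mathcal P$ of degree one, write $\underline c\rhd\underline a$ if, on the first interval where the step functions differ, $\underline c$ is larger in the Bruhat order. This implies $\underline c>_t\underline a$ for every $\le_t$.

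**Definition 5.2.** A *path vector* for $\underline a\in\mathrm{LS}^+_\lambda(1)$ is a linear function $p_{\underline a}\in V(\lambda)_\tau^*$ such that $p_{\underline a}(v_{\underline a})\ne0$, and such that $p_{\underline a}(v_{\underline c})=0$ for all $\underline c\in\mathrm{LS}^+_\lambda(1)$ which do not satisfy $\underline c\unrhd\underline a$.

This includes the path vectors of [CFL1], which are in addition $T$-eigenvectors with $p_{\underline a}(v_{\underline a})=1$. The basis dual to that of Proposition 5.1 consists of such vectors. Theorem 4.3 gives at once:

**Corollary 5.3.** *Every path vector satisfies $\mathcal V(p_{\underline a})=\underline a$ for every $\le_t$.*

### 5.2. Standard monomials

Fix a path vector for each element of $\mathrm{LS}_\lambda^+(1)$. A product $p_{\underline a^1}\cdots p_{\underline a^m}$ is *standard* if $\min\operatorname{supp}\underline a^i\ge\max\operatorname{supp}\underline a^{i+1}$ for all $i<m$. The step function $\underline a=\sum_i\underline a^i\in\mathcal P$ is then the concatenation of the $\underline a^i$. It determines them, so we may denote the product by $p_{\underline a}$.

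**Theorem 5.4.** *The standard monomials are the $p_{\underline a}$ with $\underline a\in\mathrm{LS}^+_\lambda$. They satisfy $\mathcal V(p_{\underline a})=\underline a$ for every $\le_t$, and they form a basis of $S_\tau$.*

*Proof.* Let $p_{\underline a}$ be a standard monomial. For every maximal chain $\mathfrak C$, Corollary 5.3 gives

$$\mathcal V_{\mathfrak C}(p_{\underline a})=\sum_i\mathcal V_{\mathfrak C}(p_{\underline a^i})\ge_t\sum_i\underline a^i=\underline a.$$

By Proposition 3.3(1), equality holds if $\mathfrak C$ contains the support of $\underline a$. So $\mathcal V(p_{\underline a})=\underline a$, and $\underline a\in\mathrm{LS}^+_\lambda$ by Theorem 4.3.

Conversely, let $\underline a\in\mathrm{LS}^+_{\mathfrak C}$ have degree $m$ and partial sums $d_j=a_r+\dots+a_j$. As in [Ch], cut the step function at the integers. The $i$-th piece has partial sums $\min(1,\max(0,d_j-i+1))\in\frac1{b_j}\mathbb Z$, so it lies in $\mathrm{LS}^+_\lambda(1)$. Thus $\underline a$ comes from a standard monomial.

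By Theorem 4.3, the linear map $g\mapsto(\delta_{\underline c}(g))_{\underline c\in\mathrm{LS}^+_\lambda(m)}$ is injective on the degree $m$ part of $S_\tau$. By the same theorem, the square matrix $(\delta_{\underline c}(p_{\underline a}))$ is triangular with nonzero diagonal. Hence the $p_{\underline a}$ of degree $m$ form a basis of this part. ∎

*Proof of Theorem C.* The standard monomials lie in $\mathbb K[\hat X(\tau)]$, so this ring equals its normalization $S_\tau$. ∎

*Proof of Theorem A.* Theorem 4.3 gives $\Gamma_{\mathfrak C}\subseteq\mathrm{LS}^+_{\mathfrak C}$, and Theorem 5.4 gives the reverse inclusion. So $\Gamma=\mathrm{LS}_\lambda^+$ for every $\le_t$. Each $\Gamma_{\mathfrak C}$ is the intersection of a lattice with an orthant, so the stratification is normal. The functions $p_{\underline a}$ show that it is balanced.

A standard monomial theory for a balanced and normal stratification, in the sense of [CFL], is obtained by choosing for each indecomposable element of $\Gamma$ a function having this value for all $\le_t$, and forming the standard products. Here the indecomposable elements are those of degree one, by the cutting argument above. By Corollary 5.3, any system of path vectors is such a choice.

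The vectors of [L1] are path vectors by Lemma 6.1 below. A monomial is standard in [L1] if the last value of each path is at least the first value of the next, which is the condition above. ∎

## 6. Appendix: Littelmann's vectors are path vectors

This section is needed only for the last clause of Theorem A. The triangularity statement and its proof by leading tensors are due to Littelmann [L1], see also the appendices of [CFL1]. We include a proof so that only the construction is quoted.

### 6.1. The construction

We work over $\mathbb Z$ with all roots of unity adjoined, and specialize to $\mathbb K$ at the end. Let $\underline a\in\mathrm{LS}^+_\lambda(1)$. The construction of [L1], recalled in [CL], provides:

- a positive integer $\ell$ such that $\ell\underline a$ is integral, and positive integers $d_\alpha$ symmetrizing the Cartan matrix;
- a Weyl module $M$ for a quantum group at a root of unity, with extremal vectors $m_\sigma$, dual vectors $x_\sigma$ and Demazure submodules $M_\sigma$, for $\sigma\in W/W_Q$;
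- an embedding $V(\lambda)\hookrightarrow M^{\otimes\ell}$ with $v_\lambda\mapsto m_{\mathrm{id}}^{\otimes\ell}$, under which $F_\alpha^{(n)}$ acts as the quantum divided power $\mathsf F_\alpha^{(\ell d_\alpha n)}$.

On a tensor product of weight vectors, $\mathsf F_\alpha^{(k)}$ acts as the sum of the operators $\mathsf F_\alpha^{(k_1)}\otimes\dots\otimes\mathsf F_\alpha^{(k_\ell)}$ with $\sum k_i=k$, each multiplied by a root of unity.

Put $I_i=(\frac{i-1}\ell,\frac i\ell]$, and let $x_{\underline a}$ be the tensor whose $i$-th factor is $x_\sigma$, where $\sigma$ is the value of $\underline a$ on $I_i$. Littelmann's vector is the restriction of $x_{\underline a}$ to $V(\lambda)_\tau$.

The modules $M_\sigma$ have the usual properties. The form $x_\kappa$ vanishes on $M_\sigma$ unless $\kappa\le\sigma$. If $s\sigma\le\sigma$, then $M_\sigma\supseteq M_{s\sigma}$ is stable under the $\mathsf F_\alpha^{(k)}$, and $m_\sigma=\mathsf F_\alpha^{(\tilde n(\sigma))}m_{s\sigma}$ with $\tilde n=d_\alpha n$. Put $M_\sigma'=M_\sigma\cap\ker x_\sigma$. Comparing weights as in (1), we get for $s\sigma\le\sigma$:

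$$\mathsf F_\alpha^{(k)}M_{s\sigma}'\subseteq M_\sigma'\ \text{ for all }k,\qquad\mathsf F_\alpha^{(k)}m_{s\sigma}\in M_\sigma'\ \text{ for }k\ne\tilde n(\sigma).\tag{5}$$

### 6.2. Triangularity

**Lemma 6.1.** *The restriction of $x_{\underline a}$ is a path vector for $\underline a$.*

*Proof.* Let $\underline c\in\mathcal P$ have degree one and integral exponents $n_1,\dots,n_p$. By Proposition 5.1 this covers all of $\mathrm{LS}^+_\lambda(1)$. Let $\kappa_i$ be the first value of $\underline c$ on $I_i$. Let $q$ be the first index such that $\underline c$ is not constant on $I_q$, with $q=\infty$ if there is none. Put $m_{\underline c}=m_{\kappa_1}\otimes\dots\otimes m_{\kappa_\ell}$ if $q=\infty$, and $m_{\underline c}=0$ otherwise. Put

$$Z_{\underline c}=\sum_{i\le\min(q,\ell)}m_{\kappa_1}\otimes\dots\otimes m_{\kappa_{i-1}}\otimes M_{\kappa_i}'\otimes M^{\otimes(\ell-i)}.$$

Then $x_{\underline a}(m_{\underline c})$ is $1$ for $\underline c=\underline a$ and $0$ otherwise, and $x_{\underline a}$ vanishes on $Z_{\underline c}$ unless $\underline c\rhd\underline a$. So it suffices to show that $v_{\underline c}\in\zeta m_{\underline c}+Z_{\underline c}$ for some root of unity $\zeta$.

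We use induction on $p$, the case $\underline c=e_{\mathrm{id}}$ being clear. The path $\underline c'$ of (3) is obtained by applying $s$ on an interval $(0,y]$, and $\underline c$ jumps at $y$ if $y<1$. We have

$$v_{\underline c}=\mathsf F_\alpha^{(k)}v_{\underline c'},\qquad k=\ell\int_0^y\tilde n(\underline c(t))\,dt.$$

Put $j=\min(q,\lceil\ell y\rceil)$. For $i\le j$ the first value of $\underline c'$ on $I_i$ is $s\kappa_i$.

Let $w=w_1\otimes\dots\otimes w_\ell$ be either $m_{\underline c'}\neq0$ or one of the tensors of weight vectors spanning $Z_{\underline c'}$. Consider a term $\bigotimes_i\mathsf F_\alpha^{(k_i)}w_i$ of $\mathsf F_\alpha^{(k)}w$. If $(w_i,k_i)\ne(m_{s\kappa_i},\tilde n(\kappa_i))$ for some $i\le j$, then (5), applied to the first such $i$, shows that the term lies in $Z_{\underline c}$.

In the remaining case $\underline c'$ is constant on each of $I_1,\dots,I_j$, and $k\ge\sum_{i\le j}\tilde n(\kappa_i)$. If $y<j/\ell$, then $\underline c$ jumps from $\kappa_j$ to $s\kappa_j$ inside $I_j$. This gives $\tilde n(\kappa_j)>0$ and $k<\sum_{i\le j}\tilde n(\kappa_i)$, a contradiction. So $y\ge j/\ell$. Then $q>j$, and hence $y=j/\ell$. It follows that $k_i=0$ for $i>j$, and that $\underline c$ and $\underline c'$ agree on these $I_i$. The term is therefore $m_{\underline c}$ if $w=m_{\underline c'}$, and it lies in $Z_{\underline c}$ otherwise.

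Finally, if $m_{\underline c}\ne0$, then $m_{\underline c'}\ne0$ and $y=j/\ell$, so the term $m_{\underline c}$ occurs exactly once. ∎
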